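# Terminal strongly connected components of directed hypergraphs in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allamigeon showed that the terminal strongly connected components of a directed hypergraph of size $N$ on a vertex set $V$ can be found in $O(N\alpha(|V|))$ time. We reduce this to the optimal $O(N)$. The bound is deterministic on a random access machine. It also holds, in expectation and with high probability, for a Las Vegas algorithm on a pointer machine with no arithmetic. We further compute a whole maximal chain of closed sets in $O(N)$ time, and we list the models of a Horn formula with linear delay.

## 1. Introduction

A *directed hypergraph* $\mathcal H$ has a finite nonempty vertex set $V$ and hyperarcs $(T,H)$, whose tail $T$ and head $H$ are nonempty subsets of $V$. Its size is $N=|V|+\sum(|T|+|H|)$.

A set $X\subseteq V$ is *closed* if $T\subseteq X$ implies $H\subseteq X$ for every hyperarc. Let $\mathrm{cl}(X)$ be the least closed superset of $X$. A vertex $u$ *reaches* $v$, written $u\leadsto v$, if $v\in\mathrm{cl}(\{u\})$. This is the reachability relation of [1], and it is reflexive and transitive. The classes of mutual reachability are the *strongly connected components* (SCCs). An SCC is *terminal* if it reaches no vertex outside itself.

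We use two machine models. The *RAM* has words of $\Theta(\log N)$ bits. The *pointer machine* has records with a constant number of pointer fields and bits. It can create a record, read or write a field, and test two pointers for equality. It has no arrays, arithmetic or integer comparisons, and it receives its input as linked lists. Logarithms are to base 2.

### Previous results

The best bound I know for computing the terminal SCCs is Allamigeon's $O(N\alpha(|V|))$ [1], where $\alpha$ is the inverse Ackermann function. The factor $\alpha$ comes from a union–find structure.

A related decision problem is unique Horn satisfiability, which amounts to asking whether every vertex reaches a *prescribed* vertex. Berman, Franco and Schlipf [3] solved it in almost linear time, and Pretolani [13] solved it in linear time. This already gives a linear-time RAM test for strong connectivity, so that special case is not claimed as new.

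On a RAM, a factor $\alpha$ can often be removed by the table-based method of Gabow and Tarjan [10]. On a pointer machine, general union–find needs superlinear time [12]. Buchsbaum et al. [4] nevertheless obtained linear pointer-machine algorithms for dominators and related problems. They cut a tree known in advance into small pieces and process isomorphic pieces together. That method does not directly apply here, because the next vertex visited depends on the answers to earlier union–find queries.

### New results

**Theorem 1.** All terminal SCCs of a directed hypergraph of size $N$ can be computed in $O(N)$ space and

* **(a)** in $O(N)$ worst-case time by a deterministic algorithm on a RAM;
* **(b)** in $O(N)$ expected time on a pointer machine, by an algorithm that is always correct and flips at most $\frac12\log N+O(1)$ fair coins. Its running time is $O(N)$ with probability $1-O(N^{-1/5})$.

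The same bounds therefore hold for deciding whether some vertex is reachable from all vertices. By the criterion of [2], one can now test whether a point is a vertex of a tropical polyhedron with $p$ inequalities in dimension $d$ in $O(pd)$ time, instead of $O(pd\,\alpha(d))$.

The terminal SCCs are the minimal nonempty closed sets, so they are the possible first steps of a maximal chain of closed sets. We can compute a whole chain within the same time. The direct method, with one closure computation per vertex, takes $O(|V|N)$.

**Theorem 2.** On a RAM one can compute, deterministically in $O(N)$ time, an ordered partition $C_1,\dots,C_k$ of $V$ such that the sets $X_i=C_1\cup\dots\cup C_i$, for $0\le i\le k$, form a maximal chain of closed sets. Every SCC lies within one $C_i$. If unions of closed sets are closed, as in a directed graph, then the $C_i$ are exactly the SCCs.

The standard methods for listing the models of a Horn formula on variables $V$ are backtracking with a satisfiability test [6] and NextClosure [11]. With linear-time closure [7], they have delay $O(|V|N)$, and I know no better general bound. We remove the factor $|V|$.

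**Theorem 3.** On a RAM, the models of a Horn CNF of size $N$ (variables plus literal occurrences) can be listed deterministically and without repetition with $O(N)$ preprocessing, delay and space.

### Methods

The basic search is path-based depth-first search [9]. As in [1], a hyperarc is stored with the earliest visited vertex of its tail. Combining this search with [10] gives Theorem 1(a).

The main new ideas are in Theorem 1(b). First, if every vertex is known to reach one of a few *anchors*, union–find is needed only on the anchors (Section 3). Second, anchors can be found by many short searches that share one set of buckets. Under a suitable schedule, these searches need no union–find at all (Section 4).

Stopping a search at a size threshold is an idea of Fredman and Tarjan [8]. We keep simultaneous searches apart by universal hashing [5].

## 2. Preliminaries

We use two published results.

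* **Closure [7].** The set $\mathrm{cl}(X)$ can be computed in $O(N)$ time.
* **Interval union–find ([10], applied to a path).** Start with $\{1,\dots,n\}$ partitioned into singletons. One operation unites the interval beginning at $i$ with the preceding interval. Another returns the first element of the interval containing $i$. On a RAM, any on-line sequence of $m$ such operations takes $O(n+m)$ time and $O(n)$ space.

**Lemma 4.** The terminal SCCs are exactly the minimal nonempty closed sets. In particular, a nonempty closed set whose vertices all reach one another is a terminal SCC.

*Proof.* Each of these conditions on a set $C$ says that $C\neq\emptyset$ and $\mathrm{cl}(\{u\})=C$ for every $u\in C$. ∎

A *rule* is a hyperarc $\{x,y\}\to z$ with a single head vertex, where $x=y$ is allowed. A hypergraph is *normal* if all its hyperarcs are rules and every vertex occurs in at most three rules.

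**Lemma 5.** In $O(N)$ time on either machine, one can build a normal hypergraph on a set $U\supseteq V$, with $|U|=\Theta(N)$, such that $Y\mapsto Y\cap V$ is an order isomorphism from its closed sets to those of $\mathcal H$.

*Proof.* For each hyperarc $(\{t_1,\dots,t_k\},H)$, put $w_1=t_1$ and create new vertices $w_2,\dots,w_k$. Replace the hyperarc by the rules

$$\{w_{i-1},t_i\}\to w_i,\qquad \{w_i\}\to w_{i-1},\qquad \{w_i\}\to t_i\qquad(2\le i\le k),$$

together with $\{w_k\}\to h$ for $h\in H$.

A set $Y$ respects the displayed rules exactly when $w_i\in Y\iff\{t_1,\dots,t_i\}\subseteq Y$ for all $i$. Such a set respects the remaining rules exactly when $Y\cap V$ respects the original hyperarc. So closed sets restrict to closed sets, and every closed set of $\mathcal H$ has a unique closed extension, which depends monotonically on it.

Next, replace each vertex occurring in $d\ge2$ rules by $d$ copies, one for each rule, and identify the vertex with its first copy. Join the copies in a directed cycle of rules with singleton tails. A closed set contains all the copies or none, so this again gives an order isomorphism. Each copy occurs in three rules.

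Both stages are linear-time list traversals, so $|U|=O(N)$. Conversely, $|U|\ge|V|$, and the number of rules lies between $\frac12\sum(|T|+|H|)$ and $3|U|$. Hence $|U|=\Omega(N)$. ∎

The isomorphism preserves minimal nonempty closed sets and maximal chains. In Sections 3–6 we therefore work with a normal hypergraph on $U$, and we put $n=|U|$.

## 3. Search with anchors

An *anchor map* is a function $\rho:U\to U$ such that $v\leadsto\rho(v)$ and $\rho(\rho(v))=\rho(v)$ for all $v$. Its fixed points are the *anchors*. An anchor is *crowded* if its SCC contains another anchor. The identity is always an anchor map.

In the algorithm $\mathrm{Search}(\rho)$, every vertex is *new*, *active* or *dead*. Initially all are new. The active vertices are partitioned into a stack of *blocks* $B_1,\dots,B_d$, with $B_d$ on top. Each block $B$ has a list $L(B)$ of rules. There are four operations.

* **Add($v$).** Make $v$ active and put it in the top block. For each rule with tail $\{v,x\}$ where $x$ is active (possibly $x=v$), *file the rule at $x$*: insert it in the list of the block containing $x$.
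* **Open($v$).** Push an empty block, then call Add($v$).
* **Merge.** Unite the top two blocks and concatenate their lists.
* **Kill.** Make all active vertices dead, and discard all blocks and their lists.

The algorithm goes through the anchors. For each anchor $s$ that is still new, it calls Open($s$) and then performs steps until the stack is empty.

In a step, let $B$ be the top block. If $L(B)$ is nonempty, choose any rule $e$ on it, let $z$ be its head, and put $r=\rho(z)$. Exactly one of the following cases applies.

1. $L(B)$ is empty: report $B$, then Kill.
2. $r$ is dead: Kill.
3. $r$ is new: Open($r$).
4. $r$ is active and $r\notin B$: Merge.
5. $r\in B$: delete $e$ from $L(B)$, and call Add($z$) if $z$ is new.

In cases 3 and 4 the rule $e$ is not deleted.

**Lemma 6.** $\mathrm{Search}(\rho)$ takes $O(n)$ steps. It reports every terminal SCC exactly once and reports nothing else. Between steps the following hold.

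* **(I1)** Each block lies within an SCC, and the vertices of $B_i$ reach those of $B_{i+1}$.
* **(I2)** If $v$ is active, then $\rho(v)$ is in the same block. If $v$ is dead, so is $\rho(v)$.
* **(I3)** The tail of a rule on $L(B_i)$ meets $B_i$ and lies in $B_i\cup\dots\cup B_d$. A rule that is on no list and whose tail vertices are all active has its tail and head in a single block.
* **(I4)** Every reported set is a terminal SCC of dead vertices, and every dead vertex reaches a reported set.

*Proof.* The invariants hold initially, and opening a first block preserves them. Add files exactly the rules whose tails have just become wholly active, and it files them as (I3) requires. Merge preserves (I2) and (I3). Kill preserves (I1)–(I3).

In case 1, consider a rule with tail inside $B$. By (I3), the only list it could be on is $L(B)$, which is empty. So its head lies in $B$. Thus $B$ is closed, and it is a terminal SCC by (I1) and Lemma 4. Every active vertex reaches $B$, so (I4) is preserved.

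In the other cases, (I3) puts the tail of $e$ inside $B$. By (I1), every active vertex therefore reaches $z$, and hence $r$.

* In case 2, $r$ reaches a reported set, so (I4) is preserved.
* In case 3, the new block $\{r\}$ satisfies (I1). It satisfies (I2) because $\rho(r)=r$.
* In case 4, $r\in B_i$ for some $i<d$. Hence $B_d$ reaches $B_{d-1}$, and their union lies within an SCC.
* In case 5, $r\leadsto z\leadsto r$. By (I2), $z$ is either new or already in $B$. After the step, $B$ contains $z$, $\rho(z)$ and the tail of $e$, so (I1)–(I3) hold.

Each vertex is added at most once, so each rule is filed and deleted at most once. Merges and Kills together are no more numerous than Opens. Thus there are $O(n)$ steps.

At the end every anchor is dead. Every vertex reaches an anchor, and hence reaches a reported terminal SCC. For a vertex of a terminal SCC $C$, that reported set must be $C$. No set is reported twice, since its vertices die when it is reported. ∎

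Apart from $O(n)$ elementary list operations, the algorithm only has to answer $O(n)$ queries of the form "which block contains the active vertex $x$?" By (I2), it suffices to answer them for anchors.

**Proof of Theorem 1(a).** Take $\rho$ to be the identity, and number the vertices in the order in which they are opened. The blocks on the stack are consecutive intervals of numbers. Store each block's record under its first number. Queries and Merges are then interval union–find operations, so the total time is $O(n)=O(N)$. ∎

**Lemma 7.** Given an anchor map with $k$ crowded anchors, a pointer machine can execute $\mathrm{Search}(\rho)$ in $O(n+k\log n)$ time and $O(n)$ space.

*Proof.* Each block keeps a list of its anchors, and each active anchor points to its block's record. A query then takes constant time.

To Merge, traverse the two anchor lists alternately until one ends. Redirect the anchors of that shorter list to the other block's record, which becomes the record of the union. The cost is proportional to the number of anchors redirected.

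Every block contains an anchor, and the merged block lies within an SCC. So every redirected anchor is crowded. Each redirection at least doubles the number of anchors in its block, so an anchor is redirected at most $\log n$ times. ∎

It remains to find an anchor map with $O(n/\log n)$ crowded anchors in linear time.

## 4. Finding anchors without union–find

Let $G$ be the undirected graph on $U$ in which two distinct vertices are adjacent if they occur in a common rule. Its maximum degree is at most 6. We use $G$ only in the analysis.

**Proposition 8.** Suppose we are given an integer $b\ge2$ in unary and a partition of $U$ into $q$ lists, called *batches*. Let $c$ be the number of vertices that are within distance $2b$ in $G$ of another vertex of their own batch. Then a deterministic pointer machine can compute an anchor map with at most $n/b+c$ crowded anchors in $O(n+qb4^b)$ time and $O(n+q+b)$ space.

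We prove the bound on anchors in Section 4.1 and the time bound in Section 4.2.

### 4.1 Probes

A *probe* from $s$ is an initial segment of a private execution of $\mathrm{Search}(\mathrm{id})$. It begins with Open($s$), regarding all other vertices as new. It *owns* the vertices it opens. It performs steps of types 3, 4 and 5, and it stops at the first of the following events.

* **Closed:** the list of its top block is empty.
* **Attached:** the head $z$ of the chosen rule is owned by a probe of an earlier batch.
* **Collided:** that head is owned by another probe of the current batch.
* **Full:** it has just opened its $b$-th vertex.

An attached or collided probe does not open $z$. Hence no vertex ever has two owners. By Lemma 6, each probe satisfies (I1) and (I3).

We process the batches in order. For each batch, start a probe from each of its unowned vertices. Once all these probes have opened their start vertices, interleave their steps until all have stopped. Any interleaving is allowed for now. Then define $\rho$ on the vertices they own:

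* for a probe attached at $z$, map all its vertices to $\rho(z)$;
* for any other probe, map all its vertices to the last vertex it opened.

Each vertex has an owner once its own batch has started, so $\rho$ is eventually defined everywhere. Its values are fixed points. By (I1) and (I3), every vertex of a probe reaches the last vertex opened, and it reaches $z$ if the probe is attached at $z$. Thus $\rho$ is an anchor map.

We count the crowded anchors by the way each probe stopped.

* An attached probe creates no anchor.
* The top block of a closed probe is a terminal SCC, as in case 1 of Lemma 6. It contains the new anchor, and all its vertices are mapped to that anchor. So this anchor is not crowded.
* There are at most $n/b$ full probes, since they own disjoint sets of $b$ vertices.
* There are at most $c$ collided probes. Indeed, every vertex that a probe opens or tries to open after its start is adjacent in $G$ to a vertex it already owns. So the vertex of a collision is within distance $b$ of two distinct start vertices in the batch.

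Hence there are at most $n/b+c$ crowded anchors.

### 4.2 The schedule

The $j$-th vertex opened by a probe has *position* $j$. The blocks of a probe are intervals of positions. The *level* of a probe is the first position of its top block. Therefore:

> $(*)$ A vertex owned by a probe lies in that probe's top block exactly when its position is at least the probe's level.

All probes share one linked list of $b$ *position records*. A position is represented by a pointer to its record. Every owned vertex stores its owner and its position. Every block stores its first position. Every probe stores its stack, its vertices and the last position it used.

The record of position $j$ holds one bit and two lists:

* $W_j$, the waiting probes of level $j$;
* $Q_j$, a bucket of pairs (probe, rule).

Filing is deferred. When a probe $P$ should file a rule $e$ at a vertex $x$ of position $j$, it inserts $(P,e)$ in $Q_j$. It does not look for the block containing $x$.

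At the start of a batch, each probe opens its start vertex and joins $W_1$. While some probe is waiting, we perform a *round*:

* **(R1)** Scan the position records to find the largest $\ell$ with $W_\ell\neq\emptyset$. Set the bit of each record $j$ to indicate whether $j\ge\ell$.
* **(R2)** Empty every bucket $Q_j$ with $j\ge\ell$. For each pair $(P,e)$ removed, insert $e$ in the list of the top block of $P$, unless $P$ has stopped.
* **(R3)** Remove the probes from $W_\ell$ one at a time, and give each one *turn*. In its turn, a probe takes steps until it stops or has performed one Open or one Merge. If it has not stopped, it joins the waiting list of its new level.

At the end of the batch, we empty the buckets.

**The schedule simulates every probe correctly.** With immediate filing, a rule filed at $x$ stays on the list of the block containing $x$ until it is deleted. We maintain that, for each unstopped probe, every filed and undeleted rule is either on this correct list or in the bucket of the position of $x$.

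Deferred filing and Merge preserve this property. During (R2), every unstopped probe is waiting, so its level is at most $\ell$. A pair removed from $Q_j$ has $j\ge\ell$. By $(*)$, its vertex $x$ is therefore in the top block of its probe. So (R2) puts every rule on the correct list, including the rules of probes that get no turn in this round.

Now consider a probe taking its turn. Its level is $\ell$. It has no pair left in any $Q_j$ with $j\ge\ell$, and it creates pairs only during an Open, which ends its turn. Thus, whenever it inspects its top block $B$, the stored list contains exactly the rules of $L(B)$.

The probe can also classify the head $z$ in constant time. It first inspects the owner of $z$. If it owns $z$ itself, the bit at the position of $z$ tells whether $z\in B$. If another probe owns $z$, that probe belongs to an earlier batch exactly when $\rho(z)$ is defined. So every step is simulated correctly in constant time.

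**A batch has fewer than $4^b$ rounds.** The *history* of a probe is the word over $\{\mathrm O,\mathrm M\}$ recording its Opens and Merges after the initial Open. A history has at most $b-1$ letters O and no more M's than O's. So there are fewer than $4^b$ possible histories. The history determines the block intervals, and hence the level.

We claim that, for each word $w$, all turns that begin with history $w$ occur in the same round. For the empty word this is the first round. Suppose the claim holds for $w$, and let $a$ be a letter. All probes that acquire history $wa$ do so in the single round belonging to $w$. Those that have not stopped join the same list $W_j$. This is not the list being emptied in that round, because both Open and Merge change the level. They therefore all take their next turn in the next round with $\ell=j$. In that turn each of them stops or extends its history. This proves the claim.

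Every round contains a turn, so there are fewer than $4^b$ rounds, however many probes the batch contains.

**Total cost.** A probe that owns $t$ vertices takes $O(t)$ steps and creates at most $3t$ pairs. Each pair is removed once, and each turn contains a step or stops the probe. Since probes own disjoint sets, this work totals $O(n)$ over all batches. The remaining work is $O(b)$ per round and per batch, which totals $O(qb4^b)$. The space is $O(n+q+b)$. This proves Proposition 8. ∎

## 5. Proof of Theorem 1(b)

Put
$$b=2+\left\lfloor\frac{\log n}{24}\right\rfloor,\qquad m=\lceil\sqrt n\,\rceil.$$
Let $q$ be a prime with $m\le q\le 2m$, which exists by Bertrand's postulate. Using $t=\lfloor\log q\rfloor$ coin flips, choose $\lambda$ uniformly from $\{0,\dots,2^t-1\}$.

Number the vertices $0,\dots,n-1$ in list order. Each number has the form $iq+j$ with $0\le i,j<q$. Put vertex $iq+j$ in batch
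$$(j+i\lambda)\bmod q.$$

**Construction without arithmetic.** Represent integers by lists of the corresponding lengths. Then the batches can be built in $O(n)$ time as follows.

* Repeated halving gives $\lfloor\log n\rfloor$, and hence $b$.
* Subtracting $1,3,5,\dots$ from $n$ gives $m$.
* A sieve making at most $2m$ passes over a list of length $2m$ gives $q$. Halving then gives $t$.
* To obtain $\lambda$, start with the empty list. Repeat $t$ times: double the list, and append one record if a coin shows heads.
* Deal the vertices around a circular list of $q$ batch headers, skipping $\lambda$ headers after every $q$ vertices. This takes $O(n+q^2)=O(n)$ time.

**Few nearby vertices share a batch.** Distinct vertices $iq+j$ and $i'q+j'$ share a batch exactly when
$$j-j'\equiv(i'-i)\lambda\pmod q.$$
This is impossible if $i=i'$. Otherwise it holds for exactly one residue $\lambda$, so its probability is at most $2^{-t}<2/q$.

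A ball of radius $2b$ in $G$ has at most $7^{2b}\le2^{6b}=O(n^{1/4})$ vertices. Hence the quantity $c$ of Proposition 8 satisfies
$$\mathbb E[c]\le n\cdot7^{2b}\cdot\frac2q=O(n^{3/4}).$$

**Running time.** We have $qb4^b\le q8^b=O(n^{5/8})$, so Proposition 8 takes $O(n)$ time for every $\lambda$. We then run $\mathrm{Search}(\rho)$ as in Lemma 7. The total time is
$$O\bigl(n+(n/b+c)\log n\bigr)=O(n+c\log n).$$

Its expectation is $O(n)$. By Markov's inequality, $c\log n\le n$ except with probability $O(n^{-1/4}\log n)=O(n^{-1/5})$.

For every $\lambda$, the map $\rho$ is an anchor map, so the output is correct by Lemma 6. The space is always $O(n)$. Since $n=\Theta(N)$ and $t\le\frac12\log n+O(1)$, Theorem 1(b) follows. ∎

## 6. Maximal chains: proof of Theorem 2

Let $D$ be the current set of dead vertices. We modify $\mathrm{Search}(\mathrm{id})$ so that it treats $D$ as already derived.

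* Add($v$) also files each rule with tail $\{v,x\}$ and $x\in D$. Such a rule is filed at $v$.
* In case 1, report $B$, move its vertices to $D$, and pop only $B$.
* In case 2, delete $e$ from $L(B)$ and do nothing else.

Write $u\leadsto_D v$ if $v\in\mathrm{cl}(D\cup\{u\})$. This relation is transitive, and it grows with $D$. We maintain two invariants.

**(J1)** Under $\leadsto_D$, the vertices of each block reach one another and reach those of the next block.

**(J2)** The rules filed so far are exactly those whose tails contain no new vertex. Each is of one of three kinds:

1. It is on some $L(B_i)$. Its tail meets $B_i$ and lies in $D\cup B_i\cup\dots\cup B_d$.
2. It has been deleted. Its tail meets some $B_i$, and its tail and head lie in $D\cup B_i$.
3. It has been deleted, and its tail and head lie in $D$.

Add creates rules of the first kind, and Merge preserves each kind. A rule chosen from the top list has its tail in $D\cup B$, so the vertices of $B$ reach its head under $\leadsto_D$. As in Lemma 6, this shows that Open and Merge preserve (J1). A rule is deleted only when its head is in $D\cup B$, so it becomes a rule of the second kind.

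Finally, suppose $B$ is popped. Its list is empty. The rules of the second kind belonging to $B$ become rules of the third kind, and all other rules keep their kind. Invariant (J1) survives because $D$ only grows.

By (J2), a rule with tail in $D$ is of the third kind. So $D$ is always closed. When $B$ is reported, (J1) shows that any closed set containing $D$ and one vertex of $B$ contains all of $B$. Hence no closed set lies strictly between $D$ and $D\cup B$.

There are $O(n)$ steps, since each step opens a vertex, deletes a rule or reduces the number of blocks. At the end $D=U$. The successive values of $D$ therefore form a maximal chain.

To answer block queries, number the vertices in opening order and use interval union–find as before. When a block is popped and the stack remains nonempty, unite its interval with the preceding interval. The blocks then still correspond to consecutive intervals, which may also contain dead vertices. Dead vertices are never queried, so the answers are correct and the total time is $O(n)$.

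By Lemma 5, intersecting the reported sets with $V$ gives the required $C_1,\dots,C_k$.

A closed set contains all of an SCC or none of it, so each SCC lies within one $C_i$. Suppose now that unions of closed sets are closed, and let $u\in C_i$. The set $X_{i-1}\cup\mathrm{cl}(\{u\})$ is closed, properly contains $X_{i-1}$, and lies in $X_i$. It therefore equals $X_i$. Thus $u$ reaches all of $C_i$, and $C_i$ is an SCC. ∎

## 7. Linear delay: proof of Theorem 3

A *cover* of a closed set $X$ is a minimal closed proper superset of $X$.

**Lemma 9.** Given a closed set $X$, the sets $Y\setminus X$ for all covers $Y$ of $X$ can be computed in $O(N)$ total time on a RAM.

*Proof.* If $X=V$ there are none. Otherwise form a hypergraph on $V\setminus X$, with a hyperarc $(T\setminus X,H\setminus X)$ for each hyperarc $(T,H)$ such that $H\not\subseteq X$. Its tails are nonempty because $X$ is closed. A set $Z$ is closed in this hypergraph exactly when $X\cup Z$ is closed in $\mathcal H$. Apply Lemma 4 and Theorem 1(a). ∎

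Consider a Horn CNF, which we may assume has no empty clause. Take its variables and one extra element $f$ as vertices. A clause with a nonempty set $T$ of negated variables gives a hyperarc $(T,\{h\})$, where $h$ is its positive literal, or $f$ if it has none. Let $P_0$ be the set of variables occurring as positive unit clauses.

Write $M(P,F)$ for the family of closed sets that contain $P$ and avoid $F$. The models of the formula are the members of $M(P_0,\{f\})$. One closure computation tells whether this family is empty, so assume it is not.

A nonempty family $M(P,F)$ has least member $X=\mathrm{cl}(P)$. It has another member exactly when some cover $Y$ of $X$ avoids $F$. By Lemma 9, we can *test* $(P,F)$ in $O(N)$ time. The test either certifies that $M(P,F)=\{X\}$, or returns a vertex $v\in Y\setminus X$ for such a cover. In the latter case,

$$M(P,F)=M(P\cup\{v\},F)\ \sqcup\ M(P,F\cup\{v\}).$$

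Both parts are nonempty, with least members $Y$ and $X$ respectively.

These splits define a binary tree rooted at $(P_0,\{f\})$. Its depth is at most the number of variables, since $v\notin P\cup F$ at each split.

Output $\mathrm{cl}(P_0)$ first, and then output $\mathrm{cl}(P\cup\{v\})$ at each inner node. By induction from the leaves, the subtree at $(P,F)$ outputs each member of $M(P,F)$ other than $\mathrm{cl}(P)$ exactly once. So every model is output exactly once.

To bound the delay, test the root and then visit only the inner nodes, in preorder. On entering an inner node, produce its output, test both children, and store the two results. Keep only the current path from the root, using $O(1)$ words per node. The sets $P$ and $F$ can be read from this path in $O(N)$ time.

The stored results let us find the next inner node, or detect that there is none, in time proportional to the depth. Each visit takes $O(N)$ time and produces an output. Hence the preprocessing, delay and space are all $O(N)$. ∎

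## 8. Remaining questions

Randomness enters Theorem 1(b) only in the choice of batches. Whether a deterministic pointer machine can achieve linear time is left open. Allamigeon's question of computing *all* SCCs in linear time is answered by Theorem 2 when unions of closed sets are closed, but it is not resolved here in general.

## References

1. X. Allamigeon. On the complexity of strongly connected components in directed hypergraphs. *Algorithmica* 69 (2014). arXiv:1112.1444.
2. X. Allamigeon, S. Gaubert, E. Goubault. Computing the vertices of tropical polyhedra using directed hypergraphs. *Discrete Comput. Geom.* 49 (2013).
3. K. A. Berman, J. Franco, J. S. Schlipf. Unique satisfiability of Horn sets can be solved in nearly linear time. *Discrete Appl. Math.* 60 (1995).
4. A. L. Buchsbaum, L. Georgiadis, H. Kaplan, A. Rogers, R. E. Tarjan, J. R. Westbrook. Linear-time pointer-machine algorithms for path-evaluation problems on trees and graphs. arXiv:cs/0207061.
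5. J. L. Carter, M. N. Wegman. Universal classes of hash functions. *J. Comput. Syst. Sci.* 18 (1979).
6. N. Creignou, J.-J. Hébrard. On generating all solutions of generalized satisfiability problems. *RAIRO Inform. Théor. Appl.* 31 (1997).
7. W. F. Dowling, J. H. Gallier. Linear-time algorithms for testing the satisfiability of propositional Horn formulae. *J. Logic Programming* 1 (1984).
8. M. L. Fredman, R. E. Tarjan. Fibonacci heaps and their uses in improved network optimization algorithms. *J. ACM* 34 (1987).
9. H. N. Gabow. Path-based depth-first search for strong and biconnected components. *Inf. Process. Lett.* 74 (2000).
10. H. N. Gabow, R. E. Tarjan. A linear-time algorithm for a special case of disjoint set union. *J. Comput. Syst. Sci.* 30 (1985).
11. B. Ganter. Two basic algorithms in concept analysis. Preprint, 1984; reprinted in *Proc. ICFCA 2010*.
12. H. La Poutré. Lower bounds for the union–find and the split–find problem on pointer machines. *J. Comput. Syst. Sci.* 52 (1996).
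13. D. Pretolani. A linear time algorithm for unique Horn satisfiability. *Inf. Process. Lett.* 48 (1993).
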